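\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\div{\mathop{\rm div}\nolimits}
\def\de{\mathrm{d}}
\def\e{\varepsilon}
\def\re{\mathbb R}
\def\Lip{\mathrm{Lip}}

\title[Energy-dissipation balance: a short proof]{A short proof of the energy-dissipation balance for a smooth moving crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caponi, Lucardesi, and Tasso that characterizes, through the stress intensity factor, the Mode III cracks on a prescribed smooth path that satisfy the energy-dissipation balance. The square-root behavior of the displacement at the tip is proved along the way. A single argument, global in time, covers curved cracks and anisotropic, non-homogeneous materials.
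\end{abstract}

\maketitle

{\small
\noindent\textbf{Keywords:} dynamic fracture, wave equation in cracked domains, stress intensity factor, energy release rate

\medskip
\noindent\textbf{MSC 2020:} 35L05, 35Q74, 74H35, 74R10
}

\section{Introduction}

In this paper we give a short derivation of the energy lost at the tip of an anti-plane crack running along a given smooth curve.

The body occupies a bounded Lipschitz open set $\Omega\subset\re^2$, crossed by a curve $\Gamma$. At time $t$ the crack $\Gamma(t)$ is the initial arc of $\Gamma$ of length $s(t)$, where $s$ is non decreasing and subsonic. The displacement solves
\begin{equation}\label{wave}
\ddot u(t)-\div(A\nabla u(t))=f(t)\quad\text{in }\Omega\setminus\Gamma(t)\,,
\end{equation}
with traction free lips and homogeneous Dirichlet--Neumann conditions on $\partial\Omega$. Weak solutions were constructed for arbitrary growing cracks in \cite{DML}. For smooth cracks the problem was moved to a fixed domain in \cite{NS} and in \cite{DMLuc}, where uniqueness and continuous dependence are proved. The same method is applied to debonding in \cite{LMRS}.

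The mechanical energy of the body is
\[
\mathcal E(t):=\frac12\int_{\Omega\setminus\Gamma(t)}\big[\,|\dot u(t)|^2+A\nabla u(t)\cdot\nabla u(t)\big]\,\de x\,,
\]
and Griffith's \emph{energy-dissipation balance} (see \cite{F}) is the requirement that
\begin{equation}\label{edb}
\mathcal E(t)-\mathcal E(0)+\mathcal H^1(\Gamma(t)\setminus\Gamma(0))=\int_0^t\langle f,\dot u\rangle_{L^2(\Omega)}\,\de\tau\quad\text{for every }t\,.
\end{equation}
Caponi, Lucardesi, and Tasso \cite{CLT} determined when it holds, extending the analysis of straight cracks in \cite{NS} and the example in \cite[\S4]{DMLT}. Near the tip, $u(t)$ is the sum of an $H^2$ function and of a multiple $k(t)\hat S(t)$ of an explicit square-root function, and
\begin{equation}\label{energy}
\mathcal E(t)-\mathcal E(0)+\frac\pi4\int_0^t a\,k^2\,\dot s\,\de\tau=\int_0^t\langle f,\dot u\rangle_{L^2(\Omega)}\,\de\tau\,.
\end{equation}
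Here $a=\sqrt{An\cdot n}$ is evaluated at the tip, and $n$ is the unit normal to $\Gamma$. Thus \eqref{edb} holds if and only if $|k|=2/\sqrt{\pi a}$ whenever $\dot s>0$.

The proof in \cite{CLT} composes four changes of variables on short time intervals, checks that the resulting operator is coercive, and combines Kato's theory with Grisvard's description of its domain. Formula \eqref{energy} is then obtained with a cut-off that vanishes on the whole newly created crack, treating in turn straight cracks, curved cracks, and $A\ne I$. We prove both the representation and \eqref{energy} by means of three observations.

First, one change of variables is enough for the evolution problem: the flow of a fixed vector field tangent to $\Gamma$. It is global in time, and coercivity is just the bound on $\dot s$. The domain of the resulting elliptic operator $\mathcal B(t)$ varies with $t$, which the constructions of \cite{NS,CLT} are designed to prevent. We let it vary. In the unknowns $(\mathcal Bv,\dot v)$, where $v$ is the transformed displacement, the system has the constant domain $L^2\times H^1_D$, whatever the singularities of $v$ are.

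Second, the singularity can then be found at each fixed time, without the theory of corner domains. The derivative of $u$ across the crack solves a Dirichlet problem, and $k$ appears as the coefficient of a simple pole of a harmonic function.

Third, it suffices to cut off the tip. After rescaling, the energy flux converges to a multiple of the field $y/|y|^2$, for every curve and every $A$, and this gives the constant $\pi/4$.

Apart from textbook facts, we quote only Kato's existence theorem and the local $H^2$ estimate for elliptic equations. Several of the underlying ideas are classical. Computing the energy flux into a moving tip is the standard approach in mechanics \cite{F,GY}, and its version with a cut-off is the domain integral of \cite{MS}. Flows along the crack go back at least to \cite{DD}, and their unitary normalization is customary for the Schr\"odinger equation in moving domains \cite{DJ}. Our unknowns are an abstract form of the stress--velocity formulation of elastodynamics. The elliptic decomposition that we reprove belongs to the theory in \cite{Gr}; see \cite{LT} for curved cracks and \cite{CL} for blow-up arguments at the tip. Our contribution is the way these ideas are combined, which removes the technical parts of \cite{CLT}.

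The main theorem of \cite{CLT}, Theorem 4.7, is obtained in full, with $|k|$ in place of $k$. Three accompanying statements of that paper need to be corrected, and we prove the corrected versions. The factor $k$ is continuous but in general not $C^2$; the regular part need not be $H^2$ up to $\partial\Omega$; and for $A\neq I$ the weight $a$ is the square root of the one given there. Remarks \ref{rem-sharp} and \ref{rem-a} justify these changes. Numbering and comments refer to the arXiv version of \cite{CLT}.

\medskip
The paper is organized as follows. Section \ref{sec-prel} contains the assumptions, the singular function, and the change of variables. The representation result is proved in Section \ref{sec-rep}, and formula \eqref{energy} in Section \ref{sec-en}.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Omega)$ and for the dualities that extend it. Gradients are taken off the crack and regarded as functions defined a.e.\ in $\Omega$. We identify $\re^2$ with $\mathbb C$ and set
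\[
D_R:=B_R(0)\setminus\{y_1\le0,\ y_2=0\}\,,\qquad S(y):=\operatorname{Im}\sqrt y=\rho^{1/2}\sin(\theta/2)\,,
\]
where $y=\rho e^{i\theta}$ and $|\theta|<\pi$.

\subsection{Standing assumptions}
The hypotheses are those of \cite{CLT}. The set $\Omega$ is bounded, open, and Lipschitz, and $\partial_D\Omega\subset\partial\Omega$ is a Borel set. The simple curve $\gamma\colon[0,\ell]\to\overline\Omega$ is of class $C^{3,1}$, is parametrized by arc-length, and meets $\partial\Omega$ exactly at its end-points. The function $s\colon[0,T]\to(0,\ell)$ is non decreasing and of class $C^{3,1}$. We set
\[
\Gamma:=\gamma([0,\ell])\,,\qquad \Gamma(t):=\gamma([0,s(t)])\,,\qquad r(t):=\gamma(s(t))\,.
\]
The field $A\in C^{2,1}(\overline\Omega;\re^{2\times2}_{sym})$ satisfies
\begin{equation}\label{subsonic}
A\xi\cdot\xi\ge c_0|\xi|^2\,,\qquad \dot s^2\le c_0-\delta
\end{equation}
for some $c_0,\delta>0$, and $f\in C^0([0,T];H^1(\Omega))\cap\Lip([0,T];L^2(\Omega))$. The spaces
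\[
V_t:=\{\psi\in H^1(\Omega\setminus\Gamma(t)):\psi=0\text{ on }\partial_D\Omega\}
\]
form an increasing family of closed subspaces of $W:=H^1(\Omega\setminus\Gamma)$.

\begin{definition}
A \emph{solution} of \eqref{wave} is a function $u\in C^0([0,T];W)\cap C^1([0,T];L^2(\Omega))$ such that $u(t)\in V_t$ for every $t$ and
\begin{equation}\label{weak}
\langle\dot u(t_2)-\dot u(t_1),\psi\rangle+\int_{t_1}^{t_2}\langle A\nabla u,\nabla\psi\rangle\,\de t=\int_{t_1}^{t_2}\langle f,\psi\rangle\,\de t
\end{equation}
for all $t_1<t_2$ and all $\psi\in V_{t_1}$.
\end{definition}

\subsection{The singular function}\label{ssec-sing}
Along $\Gamma$, let $n:=i\gamma'$ be the unit normal and let $\nu:=An/\sqrt{An\cdot n}$. Evaluating everything at the tip $r(t)$, we define
\[
a(t):=\sqrt{An\cdot n}\,,\qquad \beta(t):=\Big(\frac1{A^{-1}\gamma'\cdot\gamma'}-\dot s(t)^2\Big)^{1/2}\ge\sqrt\delta\,,
\]
and we call $M(t)$ the matrix with columns $\beta\gamma'$ and $\nu$. Then
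\begin{equation}\label{M}
A(r(t))=MM^T+\dot r\otimes\dot r\,,\qquad \dot r=\frac{\dot s}{\beta}Me_1\,,\qquad \det M=a\beta\,.
\end{equation}
To check the first identity, apply both sides to the basis $n$, $A^{-1}\gamma'$. For $x$ near $r(t)$ we set
\[
\hat S(t,x):=\operatorname{Im}\sqrt{M(t)^{-1}(x-r(t))}\,,
\]
choosing the root that is continuous off $\Gamma(t)$ and has positive real part on $\Gamma\setminus\Gamma(t)$. Since
\[
M^{-1}\xi=\Big(\frac{A^{-1}\gamma'\cdot\xi}{\beta\,A^{-1}\gamma'\cdot\gamma'}\,,\ \frac{n\cdot\xi}{a}\Big)\,,
\]
this is the singular function of \cite[Remark 3.11]{CLT}. We also fix $\zeta(t,x):=\zeta_0(x-r(t))$, where $\zeta_0$ is smooth, has small support, and equals $1$ near the origin.

A \emph{chart at time $t$} is a bi-Lipschitz map $\Phi$ from a neighborhood of $r(t)$ onto a neighborhood of $0$ such that $\Phi(r(t))=0$, the crack $\Gamma(t)$ corresponds to $\{y_1\le0,\ y_2=0\}$, and $D\Phi(x)\to M(t)^{-1}$ as $x\to r(t)$.

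\begin{lemma}\label{lem-chart}
If $\Phi$ is a chart of class $C^{1,1}$ at time $t$, then near $r(t)$
\[
|\nabla^j(S\circ\Phi-\hat S(t))|\le C|x-r(t)|^{3/2-j}\,,\qquad j=0,1,2\,.
\]
In particular, $S\circ\Phi-\hat S(t)$ is of class $H^2$ off $\Gamma(t)$.
\end{lemma}

\begin{proof}
Write $M^{-1}(x-r)=\Phi\,(1+\omega)$ as a product of complex numbers. Taylor's formula gives $|\nabla^j\omega|\le C|x-r|^{1-j}$, and $|\nabla^j\sqrt\Phi|\le C|x-r|^{1/2-j}$. Now apply the Leibniz rule to $S\circ\Phi-\hat S=\operatorname{Im}[\sqrt\Phi\,(1-\sqrt{1+\omega})]$.
\end{proof}

\subsection{The change of variables}
Fix a vector field $X\in C^{2,1}_c(\Omega;\re^2)$ that is tangent to $\Gamma$, satisfies $|X|\le1$, and equals $\gamma'$ on the arc $\gamma([s(0),s(T)])$. To construct it, write $\Gamma$ locally as a graph, extend $\gamma'$ as a function of the abscissa, and use a partition of unity. By \eqref{subsonic} and \eqref{M}, the field
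\[
\widetilde A(t,x):=A(x)-\dot s(t)^2X(x)\otimes X(x)
\]
satisfies
\begin{equation}\label{Atilde}
\widetilde A\ge\delta I\,,\qquad \widetilde A(t,r(t))=MM^T\,,\qquad \widetilde An=An\ \text{ on }\Gamma\,.
\end{equation}

Let $\phi_\sigma$ be the flow of $X$, let $J_\sigma:=\det D\phi_\sigma$, and set
\[
U_\sigma\psi:=J_\sigma^{1/2}\,\psi\circ\phi_\sigma\,,\qquad Z\psi:=X\cdot\nabla\psi+\tfrac12(\div X)\psi\,.
\]
The flow preserves $\Gamma$. Hence $U_\sigma$ is a strongly continuous group on $W$, as well as a unitary group on $L^2(\Omega)$. For $\psi\in W$ the chain rule gives $\frac{\de}{\de\sigma}U_\sigma\psi=ZU_\sigma\psi=U_\sigma Z\psi$ in $L^2(\Omega)$. Differentiating $\langle U_\sigma u,U_\sigma\psi\rangle$ shows that $Z$ is skew-symmetric on $W$. With $m:=\frac12\div X$, it follows that $\langle mu,Z\psi\rangle=-\langle mX\cdot\nabla u+uZm,\psi\rangle$, whence
\begin{equation}\label{ZZ}
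\langle Zu,Z\psi\rangle=\langle X\cdot\nabla u,X\cdot\nabla\psi\rangle+\langle\kappa u,\psi\rangle\quad\text{for }u,\psi\in W\,,
\end{equation}
where $\kappa:=-Zm$ is a Lipschitz function.

The map $\phi_{s(t)-s(0)}$ sends $\Gamma(0)$ onto $\Gamma(t)$ and is the identity near $\partial\Omega$. Therefore $U(t):=U_{s(t)-s(0)}$ is an isomorphism of $V_t$ onto $V_0$. We define $\mathcal B(t)\colon V_0\to V_0^*$ by
\begin{equation}\label{B}
\langle\mathcal B(t)U(t)u,U(t)\psi\rangle:=\langle\widetilde A(t)\nabla u,\nabla\psi\rangle+\langle u,\psi\rangle\,,\qquad u,\psi\in V_t\,.
\end{equation}
These operators are symmetric and uniformly coercive. On the fixed domain, their coefficients are smooth functions of $\widetilde A\circ\phi_\sigma$, $D\phi_\sigma$, and $\nabla\log J_\sigma$, with $\sigma=s(t)-s(0)$. Since $\partial_\sigma\log J_\sigma=(\div X)\circ\phi_\sigma$ and $X\in C^{2,1}$, all of these are $C^{1,1}$ in $t$, uniformly in $x$. Thus
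\[
\mathcal B\in C^{1,1}([0,T];\mathcal L(V_0,V_0^*))\,.
\]

\section{Proof of the representation result}\label{sec-rep}

We first construct a solution that satisfies, at each time, an elliptic equation with right-hand side in $L^2$. Then we study that equation near the tip.

\subsection{Two classical results}
The first is Kato's theorem on constant domain systems \cite[\S1]{K85}. In the form below, the stability of the family of generators follows from the assumption on the norms, by \cite[Proposition 3.4]{K70}.

\begin{theorem}[Kato]\label{thm-kato}
Let $\mathcal Y\subset\mathcal X$ be separable Hilbert spaces, with continuous and dense embedding. Let $\|\cdot\|_t$, $t\in[0,T]$, be equivalent norms on $\mathcal X$ with $\|\cdot\|_t\le e^{C|t-t'|}\|\cdot\|_{t'}$. Let $\mathcal A\in\Lip([0,T];\mathcal L(\mathcal Y,\mathcal X))$, and assume that, for some $\lambda\in\re$ and every $t$, the operator $\mathcal A(t)-\lambda$ with domain $\mathcal Y$ generates a contraction semigroup for $\|\cdot\|_t$. Then, for $Y^0\in\mathcal Y$ and $G\in\Lip([0,T];\mathcal X)$, the problem $\dot Y=\mathcal AY+G$, $Y(0)=Y^0$, has a unique solution in $C^0([0,T];\mathcal Y)\cap C^1([0,T];\mathcal X)$.
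\end{theorem}

The second is the \emph{local $H^2$ estimate}, proved by difference quotients (see, e.g., \cite[Chapter 2]{Gr}). Let $Q$ be Lipschitz and uniformly elliptic. Let $w\in H^1$ solve $-\div(Q\nabla w)=g$ in a disc, or in a half disc with zero conormal derivative on the diameter. Then the $L^2$ norm of $\nabla^2w$ on the concentric disc, or half disc, of half the radius is at most $C(\|g\|_{L^2}+\|\nabla w\|_{L^2})$. By flattening, this also applies on either side of $\Gamma$.

\subsection{Regularity along the flow}
We call the initial data $(u^0,u^1)$ \emph{compatible} if $u^0\in V_0$ and, for some $h^0\in L^2(\Omega)$,
\begin{equation}\label{data}
\langle\widetilde A(0)\nabla u^0,\nabla\psi\rangle=\langle h^0,\psi\rangle\quad\forall\psi\in V_0\,,\qquad u^1+\dot s(0)X\cdot\nabla u^0\in V_0\,.
\end{equation}
This includes all the data considered in \cite{CLT}; see Remark \ref{rem-data}.

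\begin{proposition}\label{prop-reg}
For compatible data there exist a solution $u$ of \eqref{wave}, with $u(0)=u^0$ and $\dot u(0)=u^1$, and a function $h\in C^0([0,T];L^2(\Omega))$ such that
\begin{gather}
\dot u+\dot s\,X\cdot\nabla u\in C^0([0,T];W)\,,\label{material}\\
\langle\widetilde A(t)\nabla u(t),\nabla\psi\rangle=\langle h(t),\psi\rangle\quad\text{for all }t\in[0,T],\ \psi\in V_t\,.\label{elliptic}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the cylindrical domain.} We solve
\begin{equation}\label{eq-v}
\ddot v-2\dot sZ\dot v+\mathcal Bv=Kv+Uf\,,\qquad K(t):=\ddot sZ+1+\dot s^2\,\kappa\circ\phi_{s(t)-s(0)}\,.
\end{equation}
Note that $K$ is Lipschitz with values in $\mathcal L(V_0,L^2)$. Also $Uf$ is Lipschitz with values in $L^2$, because $f$ is Lipschitz in $L^2$ and bounded in $W$. In the unknowns $z=\mathcal Bv$ and $w=\dot v$, the equation becomes
\begin{equation}\label{system}
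\frac{\de}{\de t}\begin{pmatrix}z\\ w\end{pmatrix}
=\begin{pmatrix}\mathcal Bw\\ -z+2\dot sZw\end{pmatrix}
+\begin{pmatrix}\dot{\mathcal B}\mathcal B^{-1}z\\ K\mathcal B^{-1}z\end{pmatrix}
+\begin{pmatrix}0\\ Uf\end{pmatrix}.
\end{equation}
Take
\[
\mathcal X:=V_0^*\times L^2\,,\qquad \mathcal Y:=L^2\times V_0\,,\qquad \|(z,w)\|_t^2:=\langle z,\mathcal B(t)^{-1}z\rangle+\|w\|_{L^2}^2\,.
\]
The first term on the right of \eqref{system} defines an operator $\mathcal A_0\in\Lip([0,T];\mathcal L(\mathcal Y,\mathcal X))$. For $(z,w)\in\mathcal Y$, the $t$-scalar product of $\mathcal A_0(t)(z,w)$ with $(z,w)$ is
\[
\langle\mathcal Bw,\mathcal B^{-1}z\rangle-\langle z,w\rangle+2\dot s\langle Zw,w\rangle=0\,.
\]
Moreover, $1-\mathcal A_0(t)$ maps $\mathcal Y$ onto $\mathcal X$. Indeed, given $(z',w')\in\mathcal X$, the Lax--Milgram lemma provides $w\in V_0$ with $(1+\mathcal B-2\dot sZ)w=w'-z'$, and we take $z:=w'-w+2\dot sZw\in L^2$. By the Lumer--Phillips theorem, $\mathcal A_0(t)$ generates a contraction semigroup for $\|\cdot\|_t$. The second term in \eqref{system} is a bounded perturbation, Lipschitz in $t$ with values in $\mathcal L(\mathcal X)$. So Theorem \ref{thm-kato} applies.

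By \eqref{data}, the initial value $(\mathcal B(0)u^0,\,u^1+\dot s(0)Zu^0)$ lies in $\mathcal Y$. Let $(z,w)$ be the corresponding solution, and set $v:=\mathcal B^{-1}z$. The first line of \eqref{system} gives $\dot v=w$. Hence $v$ solves \eqref{eq-v}, and
\[
v\in C^1([0,T];V_0)\cap C^2([0,T];L^2)\,,\qquad \mathcal Bv\in C^0([0,T];L^2)\,.
\]

\emph{Step 2: the time-dependent domain.} Set $u:=U^{-1}v$. Then $u(t)\in V_t$ and $U\dot u=\dot v-\dot sZv$. This gives the initial conditions, the regularity required of a solution, and \eqref{material}. By \eqref{B}, equation \eqref{elliptic} holds with $h:=U^{-1}z-u$.

Finally, let $\psi\in V_{t_1}$. For $t\ge t_1$ the function $\chi(t):=U(t)\psi$ belongs to $V_0$, and $\dot\chi=\dot sZ\chi$. Using the skew-symmetry of $Z$, and then \eqref{eq-v}, \eqref{B}, and \eqref{ZZ}, we get
\begin{align*}
\frac{\de}{\de t}\langle\dot u,\psi\rangle=\frac{\de}{\de t}\langle\dot v-\dot sZv,\chi\rangle
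&=\langle\ddot v-\ddot sZv-2\dot sZ\dot v,\chi\rangle-\dot s^2\langle Zu,Z\psi\rangle\\
&=\langle f,\psi\rangle-\langle A\nabla u,\nabla\psi\rangle\,,
\end{align*}
which is \eqref{weak}.
\end{proof}

\subsection{The elliptic problem near the tip}

\begin{lemma}\label{lem-tip}
Let $Q\colon B_R(0)\to\re^{2\times2}_{sym}$ be Lipschitz and uniformly elliptic, with $Q(0)=I$ and $Q_{12}=0$ on $\{y_2=0\}$. Let $w\in H^1(D_R)$ solve $-\div(Q\nabla w)=g\in L^2(D_R)$ away from the origin, with zero conormal derivative on both lips of the slit. Then there is a unique $k\in\re$ such that $w-kS\in H^2(D_{R/4})$, and
\begin{equation}\label{tip-est}
|k|+\|w-kS\|_{H^2(D_{R/4})}\le C\big(\|g\|_{L^2(D_R)}+\|w\|_{H^1(D_R)}\big)\,,
\end{equation}
where $C$ depends only on $R$ and on the Lipschitz and ellipticity constants of $Q$.
\end{lemma}

\begin{proof}
Uniqueness holds because $S\notin H^2(D_{R/4})$. By scaling, the local $H^2$ estimate gives
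\[
\int_{\{\varrho<|y|<2\varrho\}}|y|^2|\nabla^2w|^2\,\de y\le C\int_{\{\varrho/2<|y|<4\varrho\}}\big(g^2+|\nabla w|^2\big)\,\de y\,,\qquad \varrho\le R/4\,.
\]
Summing over dyadic $\varrho$, we find $|y|\nabla^2w\in L^2(D_{R/2})$. Since $|Q-I|\le C|y|$, it follows that
\[
\Delta w=-g-\div((Q-I)\nabla w)\in L^2(D_{R/2})\,.
\]
Since $Q_{12}=0$ on the slit, the boundary condition reads $\partial_2w=0$.

Let $q\in H^1_0(D_{R/2})$ solve $\Delta q=\partial_2(\Delta w)\in H^{-1}(D_{R/2})$. The function $p:=\partial_2w-q$ is harmonic and square integrable in $D_{R/2}$. Away from the origin it is of class $H^1$ and vanishes on both lips. Hence $P(z):=p(z^2)$, defined for $\operatorname{Re}z>0$, extends by odd reflection to a harmonic function in the punctured disc $\{0<|z|^2<R/2\}$, and $|z|P\in L^2$.

Expand $P$ in circular harmonics. Integrability excludes poles of order at least two, and oddness excludes $\log|z|$ and $\operatorname{Im}(1/z)$. Thus
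\[
P=\tfrac k2\operatorname{Re}(1/z)+P_0
\]
for some $k\in\re$, with $P_0$ harmonic in the whole disc. By interior estimates, $|k|$ and the $C^1$ norm of $P_0$ on $\{|z|^2<R/4\}$ are at most $C\|p\|_{L^2}$.

Now $\partial_2S=\frac12\operatorname{Re}(1/\sqrt y)$, and the Dirichlet integral is conformally invariant. Therefore
\[
\partial_2(w-kS)=q+P_0(\sqrt y)\in H^1(D_{R/4})\,.
\]
The remaining derivative $\partial_{11}(w-kS)=\Delta w-\partial_{22}(w-kS)$ is then in $L^2(D_{R/4})$ too. At each step the norms are bounded by the right-hand side of \eqref{tip-est}.
\end{proof}

\subsection{Global representation result}

\begin{theorem}\label{thm-rep}
For compatible data, the solution of Proposition \ref{prop-reg} has the form
\begin{equation}\label{rep}
u(t)=u^R(t)+k(t)\zeta(t)\hat S(t)\,,\qquad t\in[0,T]\,,
\end{equation}
where $k\in C^0([0,T])$ and, for every open set $\Omega'\subset\subset\Omega$,
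\[
u^R(t)\in H^2(\Omega'\setminus\Gamma(t))\,,\qquad u^R\in C^0([0,T];H^2(\Omega'\setminus\Gamma))\,.
\]
The number $k(t)$ is determined by $u(t)$. It does not change if $\hat S(t)$ is replaced by $S\circ\Phi$, for any chart $\Phi$ of class $C^{1,1}$ at time $t$.
\end{theorem}

\begin{proof}
For a small $R>0$, independent of $t$, the map
\[
\Psi_t(y):=\gamma(\sigma)+y_2\,\nu(\sigma)\,,\qquad \sigma=s(t)+\beta(t)y_1\,,\quad y\in B_R(0)\,,
\]
is a diffeomorphism with $D\Psi_t(0)=M(t)$, and it depends continuously on $t$ in the $C^2$ norm. Its inverse $\Phi_t$ is a chart. By \eqref{elliptic}, the function $w(t):=u(t)\circ\Psi_t$ solves $-\div(Q(t)\nabla w(t))=g(t)$ in $D_R$, with zero conormal derivative on the lips, where
\[
Q(t):=\frac{\det D\Psi_t}{\det M}\,D\Psi_t^{-1}(\widetilde A\circ\Psi_t)D\Psi_t^{-T}\,,\qquad g(t):=\frac{\det D\Psi_t}{\det M}\,h(t)\circ\Psi_t\,.
\]
By \eqref{Atilde} we have $Q(t,0)=I$. On $\{y_2=0\}$ the vector $D\Psi_t^{-T}e_2$ is parallel to $n$, and $\widetilde An$ is parallel to $\nu=D\Psi_te_2$, so that $Q_{12}=0$. Lemma \ref{lem-tip} gives $k(t)$ with $w(t)-k(t)S\in H^2(D_{R/4})$. Near the tip we then have
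\begin{equation}\label{uR}
u^R(t)=(w(t)-k(t)S)\circ\Phi_t+k(t)\big(S\circ\Phi_t-\hat S(t)\big)\,,
\end{equation}
which is of class $H^2$ off $\Gamma(t)$ by Lemma \ref{lem-chart}. Away from the tip we apply the local $H^2$ estimate to \eqref{elliptic}. The last two assertions follow from $\hat S(t)\notin H^2$ and from Lemma \ref{lem-chart}.

It remains to prove continuity at a time $t_0$. The functions $Q$, $g$, and $w$ are continuous in $t$ with values in $C^1$, $L^2$, and $H^1$, respectively. The difference $w(t)-w(t_0)$ satisfies $\partial_2(w(t)-w(t_0))=0$ on the lips, and it solves the equation with matrix $Q(t)$ and right-hand side
\[
g(t)-g(t_0)+\div\big((Q(t)-Q(t_0))\nabla w(t_0)\big)\,.
\]
As $t\to t_0$ this tends to $0$ in $L^2(D_{R/4})$, because $|Q(t)-Q(t_0)|\le o(1)|y|$ and $|y|\nabla^2w(t_0)\in L^2(D_{R/4})$. By \eqref{tip-est}, $k$ is continuous and $w-kS$ is continuous in $H^2(D_{R/16})$. The derivatives of $S\circ\Phi_t-\hat S(t)$ up to order two are continuous in $t$ at every point off $\Gamma$, and they are bounded in $L^3$ by Lemma \ref{lem-chart}. Hence they are continuous in $L^2$, and \eqref{uR} gives the continuity of $u^R$ near $r(t_0)$. Elsewhere we apply the local $H^2$ estimate to $u(t)-u(t_0)$ in the same way; by \eqref{Atilde}, the boundary condition on the crack does not depend on $t$.
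\end{proof}

\begin{remark}\label{rem-data}
In \cite[Theorem 3.4]{CLT}, $u^0$ satisfies the boundary conditions and is the sum of an $H^2$ function and of a multiple of $S\circ\Phi(0)$, where $\Phi(t)$ is a particular family of $C^{1,1}$ charts. Moreover, $u^1-\nabla u^0\cdot(D\Phi(0))^{-1}\dot\Phi(0)\in V_0$. Such data are compatible.

Indeed, $u^0-k^0\zeta(0)\hat S(0)\in H^2(\Omega\setminus\Gamma(0))$ for some $k^0$, by Lemma \ref{lem-chart}. Since $MM^T:\nabla^2\hat S=0$, we get $\div(\widetilde A(0)\nabla u^0)\in L^2$. Green's formula gives the first condition in \eqref{data} for $\psi$ vanishing near $\gamma(0)$ and $r(0)$. These functions are dense in $V_0$, because points have zero capacity. The second condition holds because the field $(D\Phi(0))^{-1}\dot\Phi(0)+\dot s(0)X$ is Lipschitz and vanishes at $r(0)$ and on $\partial\Omega$, so that its scalar product with $\nabla u^0$ lies in $V_0$.
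\end{remark}

\begin{remark}\label{rem-sharp}
Near $\partial\Omega$ we have $X=0$, and \eqref{elliptic} is the static problem. Thus one can take $\Omega'=\Omega$ in Theorem \ref{thm-rep} whenever the static problem has $H^2$ estimates up to $\partial\Omega$. In \cite[Theorems 3.4 and 3.8]{CLT} this is stated without such an assumption, together with the $C^2$ regularity in time of $k$ and $u^R$. The following examples, with $A=I$, show that neither property holds in general.

(a) Let the Dirichlet and Neumann parts meet at a point of a flat portion of $\partial\Omega$. In polar coordinates at that point, take $u=t^3\chi(\rho)\rho^{1/2}\sin(\theta/2)$, $0<\theta<\pi$, with $\chi$ a cut-off function. The data vanish and $f=\ddot u-\Delta u$ is admissible, but $u(t)$ is not $H^2$ near that point for $t>0$.

(b) Let $\Omega=B_1(0)$, $\partial_D\Omega=\partial\Omega$, $\Gamma(t)=[-1,0]\times\{0\}$, $T=2$, and $f=0$. Let $g\in C^{1,1}(\re)\setminus C^2(\re)$ be $2$-periodic and vanish near $0$. Then
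\[
u=\rho^{-1/2}\sin(\theta/2)\,\big[g(t+\rho)-g(t-\rho)\big]
\]
is the solution with data in $H^2(D_1)\times V_0$ that vanish near the tip. Here $k=2g'$, so neither $k$ nor $u^R$ is $C^1$ in time.
\end{remark}

\section{The energy-dissipation balance}\label{sec-en}

Formula \eqref{energy} depends only on the leading term of $u$ at the tip. Let $N:=\{1<|\xi|<2\}$. We say that a solution $u$ \emph{has stress intensity factor} $k\in C^0([0,T])$ if, as $\e\to0^+$,
\begin{equation}\label{blowup}
\begin{aligned}
\sqrt\e\,\nabla u(t,r(t)+\e\xi)&\to k(t)M(t)^{-T}\nabla S(M(t)^{-1}\xi)\,,\\
\sqrt\e\,(\dot u+\dot r\cdot\nabla u)(t,r(t)+\e\xi)&\to0
\end{aligned}
\end{equation}
in $L^2((0,T)\times N)$.

\begin{lemma}\label{lem-blowup}
A solution $u$ has stress intensity factor $k$ in each of the following cases.
\begin{itemize}
\item[(i)] The functions $u$ and $k$ are those of Theorem \ref{thm-rep}.
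\item[(ii)] In a ball of fixed radius around the tip, $u(t)=u^R(t)+k(t)S\circ\Phi(t)$, where $k\in C^1([0,T])$ and $\dot u^R(t)$, $\nabla u^R(t)$ are bounded in $L^4$. The charts $\Phi(t)$ are uniformly bi-Lipschitz and Lipschitz in $t$, and $\dot\Phi(t,x)\to-M(t)^{-1}\dot r(t)$ as $x\to r(t)$.
\end{itemize}
\end{lemma}

Case (ii) contains the setting of \cite[Theorem 4.7]{CLT}. There $A=I$, the functions $\dot u^R$ and $\nabla u^R$ are bounded in $H^1$, and
\[
\Phi(t,x)=\Big(\frac{\Lambda_1(x)-s(t)+s(0)}{\sqrt{1-\dot s(t)^2}},\ \Lambda_2(x)\Big)\,,
\]
where $s\in C^2$ and $\Lambda$ is a bi-Lipschitz map straightening the crack, whose differential is continuous and is a rotation at the points of the path of the tip.

\begin{proof}
By H\"older's inequality,
\[
\|\sqrt\e\,F(r(t)+\e\,\cdot)\|_{L^2(N)}\le C\|F\|_{L^4(B_{2\e}(r(t)))}\,.
\]
By dominated convergence in $t$, terms bounded in $L^4$ do not contribute to \eqref{blowup}. In both cases, $\nabla u$ equals $k\nabla(S\circ\Phi)$ up to such a term; in case (i) we use the charts $\Phi_t$ and the embedding of $H^1$ in $L^4$ on each side of $\Gamma$. By homogeneity,
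\[
\sqrt\e\,\nabla(S\circ\Phi)(t,r+\e\xi)=D\Phi(t,r+\e\xi)^T\,\nabla S\big(\Phi(t,r+\e\xi)/\e\big)\,.
\]
This is uniformly bounded and converges a.e.\ to $M^{-T}\nabla S(M^{-1}\xi)$, which proves the first limit.

In case (i), the second limit follows from the first, from \eqref{material}, and from $|\dot sX(x)-\dot r|\le C|x-r|$. In case (ii), up to terms bounded in $L^4$ we have $\dot u+\dot r\cdot\nabla u=k\nabla S(\Phi)\cdot(\dot\Phi+D\Phi\,\dot r)$, and the last factor is bounded and tends to $0$ at the tip.
\end{proof}

We come to the main result. Of the regularity assumptions, its proof uses only that $\gamma$ and $s$ are $C^1$, that $A$ is continuous, and that $f\in C^0([0,T];L^2(\Omega))$.

\begin{theorem}\label{thm-main}
Let $u$ be a solution of \eqref{wave} with stress intensity factor $k$, for instance one of those in Lemma \ref{lem-blowup}. Then \eqref{energy} holds for every $t\in[0,T]$. Consequently, $u$ satisfies the energy-dissipation balance \eqref{edb} if and only if
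\[
|k(t)|=\frac2{\sqrt{\pi a(t)}}\qquad\text{whenever }\dot s(t)>0\,.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the energy away from the tip.} Fix a smooth function $\eta$ that equals $0$ in $B_1(0)$ and $1$ outside $B_2(0)$. Set
\[
\eta_\e(t,x):=\eta\Big(\frac{x-r(t)}\e\Big)\,,\qquad e(u):=\tfrac12\big(\dot u^2+A\nabla u\cdot\nabla u\big)\,.
\]
We claim that
\begin{equation}\label{local}
\Big[\int_\Omega e(u)\eta_\e\,\de x\Big]_0^t-\int_0^t\langle f,\eta_\e\dot u\rangle\,\de\tau
=-\int_0^t\!\!\int_\Omega\big(e(u)\dot r+\dot u\,A\nabla u\big)\cdot\nabla\eta_\e\,\de x\,\de\tau\,.
\end{equation}
For $h>0$ let $u_h(t):=\frac1h\int_t^{t+h}u\,\de\tau$, and define $f_h$ likewise. Then $u_h$ is $C^1$ in $W$ and $C^2$ in $L^2$, and by \eqref{weak}
\[
\langle\ddot u_h(t),\psi\rangle+\langle A\nabla u_h(t),\nabla\psi\rangle=\langle f_h(t),\psi\rangle\quad\text{for every }\psi\in V_t\,.
\]
We have $\dot u_h(t)\in V_{t+h}$, and for small $h$ the function $\eta_\e(t)$ vanishes in a neighborhood of $\Gamma(t+h)\setminus\Gamma(t)$. So we may take $\psi=\eta_\e(t)\dot u_h(t)$. Since $\dot\eta_\e=-\dot r\cdot\nabla\eta_\e$, this gives \eqref{local} for $u_h$ and $f_h$. Letting $h\to0^+$ proves the claim for $t<T$, and the case $t=T$ follows by continuity.

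\emph{Step 2: the flux into the tip.} As $\e\to0^+$, the left-hand side of \eqref{local} tends to $\mathcal E(t)-\mathcal E(0)-\int_0^t\langle f,\dot u\rangle\,\de\tau$. On the right-hand side we substitute $x=r+\e\xi$. The integrand is quadratic in $(\dot u,\nabla u)$, so by \eqref{blowup} the limit is $-\int_0^t\int_N\Theta\cdot\nabla\eta\,\de\xi\,\de\tau$, where
\[
\Theta:=\tfrac12\big(p^2+A(r)F\cdot F\big)\dot r+p\,A(r)F\,,\qquad F:=kM^{-T}\nabla S(y)\,,\qquad p:=-\dot r\cdot F\,,
\]
and $y:=M^{-1}\xi$. When we insert \eqref{M}, the terms $p^2\dot r$ cancel and
\[
\Theta=\tfrac12|M^TF|^2\dot r+p\,MM^TF=\frac{k^2\dot s}\beta\,M\Big(\tfrac12|\nabla S|^2e_1-\partial_1S\,\nabla S\Big)\,.
\]
Since $\nabla S=\frac12\rho^{-1/2}(-\sin\frac\theta2,\cos\frac\theta2)$, the vector in parentheses is $y/(8|y|^2)$. Hence
\[
\int_N\Theta\cdot\nabla\eta\,\de\xi=\frac{k^2\dot s\det M}{8\beta}\int_{\re^2}\frac y{|y|^2}\cdot\nabla_y[\eta(My)]\,\de y=\frac{a\,k^2\dot s}8\cdot2\pi\,,
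\]
because $\eta(My)$ goes from $0$ to $1$ along every ray. This proves \eqref{energy}.

Finally, $\mathcal H^1(\Gamma(t)\setminus\Gamma(0))=\int_0^t\dot s\,\de\tau$. Thus \eqref{edb} holds for every $t$ if and only if the continuous function $(\frac\pi4ak^2-1)\dot s$ vanishes identically.
\end{proof}

\begin{remark}
The solution of Theorem \ref{thm-rep} is the only one with its data that has a stress intensity factor. Indeed, the difference of two such solutions has zero data and zero force, so its energy vanishes by \eqref{energy}. For uniqueness among all weak solutions, which we have not used, see \cite{DMLuc}.
\end{remark}

\begin{remark}\label{rem-a}
The absolute value in Theorem \ref{thm-main} cannot be dropped, since replacing $(u,f)$ by $(-u,-f)$ preserves \eqref{edb} and changes the sign of $k$.

For $A=I$ we have $a=1$, as in \cite{CLT}. For general $A$ the energy must contain $A$, and the weight in \cite[Remark 4.9]{CLT} is $|A^{-1/2}\gamma'|\,|A^{1/2}n|\sqrt{\det A}=An\cdot n$, the square of ours. A scaling argument confirms our value. If $A=c^2I$, the substitution $x=cx'$ leads to the case $A=I$, leaves $k$ unchanged, and divides $\mathcal E$ by $c^2$ and $\dot s$ by $c$. Therefore $a=c$.
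\end{remark}

\end{document}
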